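\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\def\d{\partial}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\T{\mathcal T}

\begin{document}
\title{Universality and undecidability for deformations of non semisimple Poisson pencils of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the deformation problem for non semisimple Poisson pencils of hydrodynamic type is algorithmically unsolvable. With every linear system of PDEs we associate a second order deformation of an explicit pencil, which has non degenerate metrics, constant Jordan type and a single non constant eigenvalue. This deformation extends to order four if and only if it extends to all orders, and this happens exactly when the system has a solution. We also show that the Miura classification of the deformations of these pencils contains the classification of formal families of vector fields up to conjugacy. As a consequence, there is a fixed pencil for which no algorithm decides whether a second order deformation with rational coefficients extends, or whether two third order deformations are equivalent.
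\end{abstract}

\tableofcontents

\section{Introduction}
The programme of Dubrovin and Zhang \cite{DZ} classifies integrable PDEs through their bi-Hamiltonian structures. One starts from a pencil of compatible Dubrovin-Novikov operators \cite{DN} on a domain $U\subset\R^n$,
\begin{equation}\label{hd}
\omega_\lambda=\omega_2-\lambda\omega_1,\qquad \omega_a^{ij}=g_a^{ij}(u)\d_x+\Gamma^{ij}_{a;k}(u)u^k_x,\qquad \det g_a\ne0,
\end{equation}
and considers series
\begin{equation}\label{def}
\Pi_\lambda=\Pi_2-\lambda\Pi_1,\qquad
\Pi_a^{ij}=\omega_a^{ij}+\sum_{k\ge1}\e^k\sum_{l=0}^{k+1}Q^{ij}_{a;k,l}\,\d_x^{k+1-l}.
\end{equation}
Here $Q^{ij}_{a;k,l}$ is a differential polynomial of degree $l$ with smooth coefficients, where $\deg u^i_{(s)}=s$. A skew-symmetric series \eqref{def}, taken modulo $\e^{r+1}$, is a \emph{deformation of order $r$} if it satisfies the Jacobi identity modulo $\e^{r+1}$ for all $\lambda$. We allow $r=\infty$. A deformation \emph{extends} to a higher order if it is the truncation of a deformation of that order. Two deformations are \emph{equivalent to order $r$} if they are related modulo $\e^{r+1}$ by a Miura transformation
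\begin{equation}\label{miura}
\tilde u^i=u^i+\sum_{k\ge1}\e^kF^i_k,\qquad \deg F^i_k=k.
\end{equation}
The two basic problems are to decide which deformations extend and which are equivalent.

The pencil is \emph{semisimple} if the affinor $g_2g_1^{-1}$ has $n$ distinct non constant eigenvalues. In this case both problems have complete answers.
\begin{itemize}
\item The equivalence class of a deformation is determined by $n$ functions of one variable, the central invariants, which are read off from the terms up to $\e^2$. This is due to Dubrovin, Liu and Zhang \cite{LZ,DLZ}; see also \cite{CKS}.
\item Every second order deformation extends to all orders. This was proved by Liu and Zhang for the dispersionless KdV pencil \cite{LZ2}, and by Carlet, Posthuma and Shadrin in general \cite{CPS}.
\item Every deformation is quasi-trivial, that is, it can be removed by a transformation which is not polynomial in the derivatives \cite{DLZ}.
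\end{itemize}

The non semisimple case was taken up by Della Vedova, Lorenzoni and Savoldi \cite{DLS}. For the two-component pencils associated with Balinski\v{\i}-Novikov algebras they found that second order deformations depend on two or four functions of one variable. They also produced deformations to all orders by lifting semisimple ones to the tangent bundle, and on this evidence suggested that deformations remain unobstructed. Carlet, Makris and Shadrin have recently extended the lift to arbitrary Frobenius algebras \cite{CMS}. These results leave room for a general theory of the semisimple kind, with a longer list of invariants.

In this paper we prove that no effective theory of this kind exists. We work with explicit pencils which keep the other standard assumptions: both metrics are non degenerate, the Jordan type of the affinor is constant, and its only eigenvalue has nowhere vanishing differential. The results are as follows.

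\medskip\noindent
\emph{Every linear system of PDEs is an obstruction.} Given such a system, we construct a second order deformation that extends to order four, or equivalently to all orders, precisely when the system is solvable (Theorem \ref{ext}). The pencil depends only on the size and the domain of the system.

\medskip\noindent
\emph{The classification contains that of dynamical systems.} Formal families of vector fields, up to conjugacy, embed in the set of deformations up to equivalence (Theorem \ref{class}). In particular there are invariants which are arbitrary functions of many variables. Every linear system of PDEs also occurs as the condition for the equivalence of two third order deformations.

\medskip\noindent
\emph{Both problems are undecidable.} This holds for one fixed pencil and for deformations with rational coefficients (Theorem \ref{undec}).

\medskip
The proofs rest on two facts. Our pencils have a large non commutative Lie algebra of bi-Hamiltonian vector fields (Section \ref{secfields}). Moreover, two commuting fields of this algebra can be coupled to the potentials of two common Casimirs, and the result is a local deformation from which the fields can be recovered (Section \ref{sectwist}). This reduces the problem to finite-dimensional geometry (Section \ref{seclin}).

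Several ingredients come from elsewhere. The passage from Diophantine equations to linear PDEs is due to Adler \cite{A} and to Denef and Lipshitz \cite{DL}, and the form of the statements follows the universality theorems of algebraic geometry \cite{V}. The use of potentials as non local variables is classical \cite{KV}, and the coupling resembles Li's twisting of vertex algebra modules by a current \cite{Li}. The pencils are built from commuting frames linear in $\lambda$. Related geometric data appear in \cite{BKM,LW}.

\section{A family of non semisimple pencils}
\subsection{Notation}
Let $\A$ be the algebra of differential polynomials on $U$ and let $\d=\d_x$. An evolutionary vector field is a derivation of $\A$ commuting with $\d$. It acts also on local functionals. We regard \eqref{miura} as an automorphism of $\A[[\e]]$ commuting with $\d$. If $P$ is a Hamiltonian operator and $X=P\delta F$, the Jacobi identity gives
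\begin{equation}\label{jac}
[X,P\delta G]=P\delta\big(X(G)\big).
\end{equation}
For a deformation of order $r$ this holds modulo $\e^{r+1}$.

\begin{lem}\label{cas}
Let $P=g\d+\Gamma u_x$, with $\det g\ne0$ on a dense set. If $P\delta F=0$, then $\delta F$ depends only on $u$. In particular $\delta F=0$ if $F$ is homogeneous of positive degree.
\end{lem}
\begin{proof}
Suppose that the highest derivatives in $\delta F$ have order $s\ge1$. The coefficient of $u^k_{(s+1)}$ in $P\delta F$ is $g\,\d(\delta F)/\d u^k_{(s)}$, and this is non zero for some $k$.
\end{proof}

\subsection{The pencils}
Fix $N\ge3$ and let $n=4N+4$. The coordinates $u$ consist of the \emph{base coordinates} $w,\alpha^1,\dots,\alpha^N,\beta^0,\dots,\beta^N$ and the \emph{momenta} $\sigma_0,\dots,\sigma_N,\rho_0,\dots,\rho_N$. We write $\kappa=\beta^0$. For an open set $\Omega\subset\R^{N-2}$ we put
\[
U=\{w>0,\ \kappa>0,\ \alpha^1>0,\ (\alpha^3,\dots,\alpha^N)\in\Omega\}.
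\]
Consider the vector fields on the base
\begin{gather*}
Z_0=\frac1\kappa\,\d_w+\frac1{\kappa^3}\sum_{a\ge1}\beta^a\d_{\alpha^a},\qquad E_0=\frac2\kappa\sum_{a\ge1}\alpha^a\d_{\alpha^a},\\
Z_a=-\frac1{\kappa^2}\,\d_{\alpha^a},\qquad E_a=0\qquad(a\ge1),
\end{gather*}
and, for $a=0,\dots,N$,
\begin{equation}\label{RS}
R_a=\d_{\beta^a}+(w-\lambda)Z_a,\qquad S_a=-\lambda\d_{\beta^a}-(w-\lambda)(wZ_a+E_a).
\end{equation}
We define $\omega_\lambda$ by the following brackets, where $\phi$ is a base coordinate:
\[
\{\phi(x),\sigma_a(x')\}_\lambda=R_a(\phi)(x)\,\delta'(x-x'),\qquad
\{\phi(x),\rho_a(x')\}_\lambda=S_a(\phi)(x)\,\delta'(x-x').
\]
The base coordinates commute with one another, and so do the momenta. Thus, for a covector $\theta$, the field $Y=\omega_\lambda\theta$ is given by
\begin{equation}\label{ham}
\begin{gathered}
Y(\phi)=\sum_a\big(R_a(\phi)\,\d\theta^{\sigma_a}+S_a(\phi)\,\d\theta^{\rho_a}\big),\\
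Y(\sigma_a)=\d\langle\theta,R_a\rangle,\qquad Y(\rho_a)=\d\langle\theta,S_a\rangle.
\end{gathered}
\end{equation}
In particular, the integrals of the momenta are Casimirs for all $\lambda$.

\begin{prop}\label{pencil}
$\omega_\lambda$ is a Poisson pencil of the form \eqref{hd} on $U$. Where $w\ne\lambda$, it has constant coefficients in the coordinates $\beta^a$, $\sigma_a$, $\rho_a+\lambda\sigma_a$ and
\[
\zeta^0=\frac{\kappa}{w-\lambda},\qquad \zeta^a=\frac{\kappa^2\alpha^a}{(w-\lambda)^2}+\frac{\beta^a}{w-\lambda}\quad(a\ge1).
\]
At every point of $U$ the affinor has the single eigenvalue $w$, with two Jordan blocks of size three, $2N-2$ of size two and two of size one.
\end{prop}

The proof is a short computation, given in Appendix \ref{app}.

\subsection{Universality and undecidability results}
Consider a linear system on an open set $D\subset\R^\nu$, with coordinates $s=(s_1,\dots,s_\nu)$:
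\begin{equation}\label{sys}
\sum_{\mu=1}^pL_{j\mu}\psi_\mu=f_j,\qquad j=1,\dots,q.
\end{equation}
The $L_{j\mu}$ are differential operators of order at most one, and all coefficients are smooth. Any linear system can be put in this form by taking derivatives as new unknowns. For the system \eqref{sys} we use the pencil with
\begin{equation}\label{size}
N=\nu+p+pq+q(p^2-1)+4,\qquad \Omega=D\times\R^{N-2-\nu}.
\end{equation}
For $s\in D$, let $o(s)\in U$ be the point over $s$ where $w=\kappa=\alpha^1=1$ and the remaining coordinates vanish.

\begin{thm}\label{ext}
With the system \eqref{sys} one can associate a second order deformation $\Pi^{L,f}$ of $\omega_\lambda$ for which the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Pi^{L,f}$ extends to order four;
\item[(ii)] $\Pi^{L,f}$ extends to all orders;
\item[(iii)] the system \eqref{sys} has a smooth solution on $D$.
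\end{enumerate}
Moreover, if (i) holds on a neighbourhood of $o(s)$, then the system is solvable near $s$.
\end{thm}

By a \emph{family} on an open subset of a Euclidean space we mean a formal series $v=\sum_{k\ge1}\e^kv^{(k)}$ of smooth vector fields. Two families $v,v'$ are \emph{conjugate to order $r$} if $v'\equiv\exp({\rm ad}\,\xi)v$ modulo $\e^{r+1}$ for some family $\xi$. Equivalently, they are related modulo $\e^{r+1}$ by a formal diffeomorphism ${\rm id}+O(\e)$.

\begin{thm}\label{class}
Let $\Omega=\Omega_0\times\R$. With every family $v$ on $\Omega_0$ one can associate a deformation $\Pi^v$ of $\omega_\lambda$ to all orders, with the following properties.
\begin{enumerate}
\item[(a)] For $1\le r\le\infty$, the deformations $\Pi^v$ and $\Pi^{v'}$ are equivalent to order $r$ if and only if $v$ and $v'$ are conjugate to order $r$.
\item[(b)] Given \eqref{sys} and \eqref{size}, there are families $v,v'$ such that $\Pi^v\equiv\Pi^{v'}$ modulo $\e^3$, and such that $\Pi^v$ and $\Pi^{v'}$ are equivalent to order three if and only if \eqref{sys} has a smooth solution on $D$. If they are equivalent to order three near $o(s)$, then the system is solvable near $s$.
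\end{enumerate}
\end{thm}

Both constructions are explicit. In Theorem \ref{ext} and Theorem \ref{class}(b), the coefficients of the deformations are universal polynomials over $\mathbb Q$ in the $u^i_{(k)}$, in $1/\kappa$, and in the coefficients of \eqref{sys} and their derivatives. The proofs are given in Sections \ref{sectwist} and \ref{seclin}. We first draw the consequences.

\begin{thm}\label{undec}
Let $K\subset\N=\{0,1,\dots\}$ be recursively enumerable. There are a pencil $\omega_\lambda$ as in Proposition \ref{pencil}, on a convex domain $U$, a second order deformation $\Pi^{(m)}$ and two third order deformations $\Pi'^{(m)},\Pi''^{(m)}$, whose coefficients are polynomials over $\mathbb Q$ in a parameter $m$, in the $u^i_{(k)}$ and in $1/\kappa$, such that for $m\in\N$:
\begin{itemize}
\item if $m\notin K$, then $\Pi^{(m)}$ extends to all orders and $\Pi'^{(m)},\Pi''^{(m)}$ are equivalent;
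\item if $m\in K$, then $\Pi^{(m)}$ does not extend to order four and $\Pi'^{(m)},\Pi''^{(m)}$ are not equivalent, on any neighbourhood of $o(0)$.
\end{itemize}
In particular, there is a pencil for which neither the extension problem nor the equivalence problem can be decided by an algorithm.
\end{thm}
\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{M,DMR}, there is a polynomial $P(m,k)=\sum_{|I|\le d}P_I(m)k^I$ with integer coefficients such that $m\in K$ if and only if $P(m,k)=0$ for some $k\in\N^\nu$. Following \cite{A,DL}, consider on $D=(-1,1)^\nu$ the equation
\begin{equation}\label{adler}
(1-s_1)\cdots(1-s_\nu)\,P(m,s_1\d_{s_1},\dots,s_\nu\d_{s_\nu})\,\psi=1.
\end{equation}
The Taylor coefficients $\psi_k$ at the origin of a smooth solution satisfy $P(m,k)\psi_k=1$ for all $k\in\N^\nu$. Hence there is no solution near the origin if $m\in K$. If $m\notin K$, then $|P(m,k)|\ge1$ for all $k$, and $\sum_ks^k/P(m,k)$ converges on $D$ to a solution.

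Take the functions $\prod_i(s_i\d_{s_i})^{I_i}\psi$, $|I|\le d$, as unknowns. Then \eqref{adler} becomes a system \eqref{sys} whose size does not depend on $m$ and whose coefficients lie in $\mathbb Z[m,s]$. Now apply Theorem \ref{ext} and Theorem \ref{class}(b). For the last assertion, choose $K$ non recursive.
\end{proof}

The obstruction can also be invisible to all computations with Taylor series.

\begin{coro}
There is a second order deformation $\Pi$ which does not extend to order four and has the following property. For each point of $U$ there is a second order deformation which extends to all orders and whose coefficients have the same Taylor series as those of $\Pi$ at that point.
\end{coro}
\begin{proof}
Lewy \cite{Le} found a smooth complex function $f$ on $\R^3$ for which
\[
L\psi:=\big(\d_{s_1}+i\d_{s_2}-2i(s_1+is_2)\d_{s_3}\big)\psi=f
\]
has no smooth solution on any open set. Write this as a real system and take $\Pi=\Pi^{L,f}$. At any point $s$ the equation has a formal solution, obtained by recursion on the degree in $s_1$. By Borel's lemma there is a smooth $\psi$ such that $L\psi-f$ is flat at $s$. Then $\Pi^{L,L\psi}$ has the required properties at all points of $U$ over $s$.
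\end{proof}

\begin{rmk}
The Riemann hypothesis is equivalent to the unsolvability of a Diophantine equation \cite{DMR}. It is therefore equivalent to the existence of a fourth order extension of one second order deformation with rational coefficients.
\end{rmk}

\begin{rmk}
The pencil in Theorem \ref{undec} has many components, and we make no claim about small $n$. Also, the obstruction is detected at particular points of $U$. We do not know whether extension to all orders is decidable when $U$ may be replaced by an arbitrary non empty open subset.
\end{rmk}

\section{Bi-Hamiltonian vector fields}\label{secfields}
Put
\[
c=\frac{w_x}{\kappa},\qquad \pi_a=\rho_a+w\sigma_a\quad(a\ge1).
\]
Let $v=\sum_{a\ge3}v^a\d_{\alpha^a}$ be a vector field on $\Omega$, and set $v^1=v^2=0$. For $d\ge1$ define
\[
F^d_v=-\int\kappa\,c^{d-1}\sum_av^a\pi_a\,dx,\qquad X^d_v=\omega_1\delta F^d_v.
\]
The field $X_v^d$ is homogeneous of degree $d$.

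\begin{prop}\label{fields}
The field $X=X^d_v$ has the following properties.
\begin{enumerate}
\item[(a)] For $a\ge1$,
\[
X(w)=X(\kappa)=0,\qquad X(\alpha^a)=c^dv^a,\qquad X(\beta^a)=-\d(\kappa c^{d-1}v^a).
\]
The components of $X$ along the momenta are linear in the momenta and their derivatives, and $X(\sigma_i)=X(\rho_i)=0$ for $i=1,2$.
\item[(b)] $[X^d_v,X^{d'}_{v'}]=X^{d+d'}_{[v,v']}$.
\item[(c)] For every $\lambda$, on the set $w\ne\lambda$ one has
\begin{equation}\label{Hl}
X=\omega_\lambda\delta H_\lambda,\qquad H_\lambda=-\int\zeta^0c^{d-1}\sum_av^a\pi_a\,dx.
\end{equation}
Hence $X$ preserves $\omega_\lambda$ for all $\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The operator $\omega_1$ is given by \eqref{ham} with $R_a$ and $S_a$ replaced by $Z_a$ and $\d_{\beta^a}-wZ_a-E_a$. Write $F=F^d_v$ and $t^a=-\kappa c^{d-1}v^a$ for $a\ge1$. Then $\delta F/\delta\rho_a=t^a$ and $\delta F/\delta\sigma_a=wt^a$, while $F$ does not contain $\rho_0,\sigma_0$. The base part of $X$ is therefore
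\[
\sum_{a\ge1}\big(w_xt^aZ_a+t^a_x\,\d_{\beta^a}\big),
\]
which gives the displayed formulas. The components along the momenta are linear in the momenta because $F$ is. For $a\ge1$ we have $\delta F/\delta\beta^a=0$, and so
\begin{gather*}
X(\sigma_a)=-\d(\kappa^{-2}m_a),\qquad X(\rho_a)=\d(w\kappa^{-2}m_a),\\
m_a=\frac{\delta F}{\delta\alpha^a}=-\kappa c^{d-1}\sum_b\pi_b\frac{\d v^b}{\d\alpha^a}.
\end{gather*}
Since $m_1=m_2=0$, this proves (a).

(b) The last formulas give $X(\pi_a)=-c^d\sum_b\pi_b\,\d v^b/\d\alpha^a$. Together with $X(\kappa)=X(c)=0$ this yields $X^d_v(F^{d'}_{v'})=F^{d+d'}_{[v,v']}$. Now use \eqref{jac}.

(c) For $\phi\in\A[\lambda,(w-\lambda)^{-1}]$, let $\T_\phi$ be the differential operator $\theta\mapsto(\omega_\lambda\theta)(\phi)$. The map $\phi\mapsto\T_\phi$ obeys the Leibniz and chain rules, and $\T_{\d\phi}=\d\circ\T_\phi$. By skew-symmetry,
\begin{equation}\label{adj}
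\omega_\lambda\,\delta\!\int\phi\,dx=-\T_\phi^{\,\dagger}(1).
\end{equation}
Put $\theta_1=\d\theta^{\sigma_0}$ and $\theta_2=\d\theta^{\rho_0}$. From \eqref{ham},
\[
\T_w\theta=\frac{w-\lambda}{\kappa}(\theta_1-w\theta_2),\qquad \T_\kappa\theta=\theta_1-\lambda\theta_2,\qquad \T_{\zeta^0}\theta=\theta_2.
\]
We claim that all coefficients of $\T_{\alpha^a}$, $\T_c$ and $\T_{\pi_a}$ are divisible by $w-\lambda$ in $\A[\lambda]$. For $\alpha^a$ this is clear from \eqref{RS}. For $c$ we find, modulo $w-\lambda$,
\[
\T_c\theta\equiv\frac c\kappa(\theta_1-w\theta_2)-\frac c\kappa(\theta_1-\lambda\theta_2)\equiv0.
\]
Finally, $\pi_a=(\rho_a+\lambda\sigma_a)+(w-\lambda)\sigma_a$ and $S_a+\lambda R_a=-(w-\lambda)^2Z_a$ for $a\ge1$. Hence
\[
\T_{\pi_a}\theta=-\d\big((w-\lambda)^2\langle\theta,Z_a\rangle\big)+(w-\lambda)\T_{\sigma_a}\theta+\sigma_a\T_w\theta\equiv0.
\]
This proves the claim.

It follows that $\T_\phi$ is divisible by $w-\lambda$ for $\phi=c^{d-1}\sum_av^a\pi_a$. Since $\zeta^0$ has a simple pole, $\T_{\zeta^0\phi}=\phi\,\T_{\zeta^0}+\zeta^0\T_\phi$ has no pole. By \eqref{adj}, $\omega_\lambda\delta H_\lambda$ is polynomial in $\lambda$. On the other hand $H_\lambda=-F/\lambda+O(\lambda^{-2})$ as $\lambda\to\infty$, so that $\omega_\lambda\delta H_\lambda=\omega_1\delta F+O(\lambda^{-1})$. This proves \eqref{Hl}. The Lie derivative of $\omega_\lambda$ along $X$ then vanishes where $w\ne\lambda$, and by continuity everywhere.
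\end{proof}

For a family $v$ on $\Omega$ we set
\[
X_v=\sum_{k\ge1}\e^kX^{k+1}_{v^{(k)}}.
\]
By Proposition \ref{fields}(b), $X_{v_1}$ and $X_{v_2}$ commute modulo $\e^{r+1}$ whenever $v_1$ and $v_2$ do.

\section{Twisted structures}\label{sectwist}
\subsection{The twist}
The fields $X_v$ do not move $\beta^1$ and $\beta^2$, whose integrals are common Casimirs of $\omega_1$ and $\omega_2$. We use the potentials of these two densities as the times of two commuting flows. Let $J\subset\A$ be the ideal generated by $\beta^1,\beta^2$ and their derivatives.

\begin{thm}\label{twist}
Let $v_1,v_2$ be families on $\Omega$ that commute modulo $\e^{r+1}$, where $1\le r\le\infty$. There is a deformation $\Pi=\Pi[v_1,v_2]$ of order $r$ with the following properties, all understood modulo $\e^{r+1}$.
\begin{enumerate}
\item[(a)] The coefficient of $\e^k$ in $\Pi$ is a universal polynomial over $\mathbb Q$ in the $u^i_{(s)}$, in $1/\kappa$, and in the components of $v_i^{(1)},\dots,v_i^{(k)}$, $i=1,2$, and their derivatives.
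\item[(b)] For $i=1,2$, the functional $\int\sigma_i\,dx$ is a Casimir of $\Pi_1$. The fields $Y_i=\Pi_2\,\delta\!\int\sigma_i\,dx$ commute, annihilate $\sigma_1$ and $\sigma_2$, and satisfy
\begin{equation}\label{Yalpha}
Y_i\equiv X_{v_i}\ \ {\rm mod}\ J,\qquad Y_i(\alpha^a)=\sum_{k\ge1}\e^kc^{k+1}v_i^{(k)}(\alpha^a).
\end{equation}
\item[(c)] If $v_i'=\exp({\rm ad}\,\xi)v_i$ for $i=1,2$, then $\Pi[v_1,v_2]$ and $\Pi[v_1',v_2']$ are equivalent to order $r$.
\end{enumerate}
\end{thm}
\begin{proof}
We extend scalars to $\R[[\e]]/(\e^{r+1})$, or to $\R[[\e]]$ if $r=\infty$, and keep the notation $\A$. The fields $X_i=X_{v_i}$ then commute. The indices $i,j$ take the values $1,2$.

Let $\B=\A[\tau^1,\tau^2]$, completed in $\e$, with $\d\tau^i=\beta^i$. Extend the bracket to $\B$ by
\[
\{\tau^i(x),\sigma_i(x')\}_\lambda=\delta(x-x'),\qquad \{\tau^i(x),\rho_i(x')\}_\lambda=-\lambda\,\delta(x-x'),
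\]
the brackets of $\tau^i$ with all other fields being zero. This is consistent with $\d\tau^i=\beta^i$, by \eqref{RS}. The extended bracket is constant in the coordinates of Proposition \ref{pencil}, so it is a Poisson pencil.

Extend $X_i$ to $\B$ by $X_i\tau^j=0$. The Hamiltonians \eqref{Hl} do not contain $\sigma_j$ or $\rho_j$. Hence $X_i$ is still Hamiltonian where $w\ne\lambda$, and it preserves the extended bracket. So does $\d/\d\tau^i$, which is the Hamiltonian field of $\int\sigma_i\,dx$ for every $\lambda$. Therefore the subalgebra
\[
\B_0=\{\phi\in\B:\ \d\phi/\d\tau^i=X_i\phi,\ \ i=1,2\}
\]
is stable under $\d$, and the bracket of two of its elements has all its coefficients in $\B_0$.

We now identify $\B_0$ with $\A$. Since $X_1$ and $X_2$ commute and are $O(\e)$, the map
\[
\mathcal E=\exp(\tau^1X_1+\tau^2X_2):\A\to\B_0
\]
is a well defined homomorphism of algebras. An element of $\B_0$ is determined by its value at $\tau=0$, so $\mathcal E$ is an isomorphism. Using $X_i\beta^j=0$ we obtain
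\[
\d\circ\mathcal E=\mathcal E\circ\tilde\d,\qquad \tilde\d=\d+\beta^1X_1+\beta^2X_2.
\]
Let $\Psi$ be the endomorphism of $\A$ which fixes the functions of $u$ and sends $u^k_{(s)}$ to $\tilde\d^su^k$. It is the identity modulo $\e$, hence invertible, and $\Psi\circ\d=\tilde\d\circ\Psi$. Thus
\[
\Theta=\mathcal E\circ\Psi:\A\to\B_0
\]
is an isomorphism which commutes with $\d$ and does not depend on $\lambda$. We define $\Pi_\lambda$ as the pull-back of the bracket of $\B_0$ by $\Theta$.

This is a local Poisson bracket, linear in $\lambda$, and equal to $\omega_\lambda$ modulo $\e$. If we set $\deg\e=\deg\tau^i=-1$, then $\Theta$ preserves degrees and the extended bracket is homogeneous. Hence $\Pi_\lambda$ has the form \eqref{def}. Property (a) is clear from the construction.

We have $\Theta\sigma_i=\sigma_i$, and on $\B_0$ the Hamiltonian field of $\int\sigma_i\,dx$ equals $X_i$. Consequently
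\[
\Pi_\lambda\,\delta\!\int\sigma_i\,dx=\Theta^{-1}X_i\Theta=\Psi^{-1}X_i\Psi
\]
for all $\lambda$. The map $\Psi$ preserves $J$, is the identity modulo $J$, and fixes $c$ because $X_iw=0$. Together with Proposition \ref{fields}(a), this gives (b).

For (c), let $\Phi=\exp\big(\sum_k\e^kX^k_{\xi^{(k)}}\big)$, acting on $\B$ with $\Phi\tau^i=\tau^i$. This automorphism preserves degrees and the extended bracket, and it commutes with $\d$ and $\d/\d\tau^i$. By Proposition \ref{fields}(b), $\Phi X_{v_i}\Phi^{-1}=X_{v_i'}$. So $\Phi$ maps $\B_0$ onto the subalgebra $\B_0'$ defined by $v_1',v_2'$, and $\Theta'^{-1}\Phi\,\Theta$ is the required Miura transformation.
\end{proof}

\subsection{Restriction to linear jets}
Let $\Sigma$ be the set of infinite jets at $x=0$ of the maps
\[
w=1+x,\quad \kappa=\alpha^1=1,\quad (\alpha^3,\dots,\alpha^N)={\rm const}\in\Omega,
\]
with all remaining fields equal to zero. We identify $\Sigma$ with $\Omega$ and write $\overline\phi\in C^\infty(\Omega)$ for the restriction of $\phi\in\A$. Note that $\overline c=1$.

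\begin{lem}\label{slice}
The fields $Y_i$ of Theorem \ref{twist} satisfy $\overline{Y_i\phi}=v_i(\overline\phi)$ for all $\phi\in\A$.
\end{lem}
\begin{proof}
Evaluate $X^d_v$ on one of the maps above. By Proposition \ref{fields}(a), the component along $\alpha^a$ is the constant $v^a$ and all other components vanish. The $x$-derivatives of all components therefore vanish too. So $X_v^d$ is tangent to $\Sigma$ and restricts to $v$. It remains to use \eqref{Yalpha} and the fact that $J$ vanishes on $\Sigma$.
\end{proof}

\subsection{Classification of twisted structures}
Let $\Omega=\Omega_0\times\R$, and let $t$ be the coordinate on the last factor. For a family $v$ on $\Omega_0$ we define
\[
\Pi^v=\Pi[v,\,\e t\d_t].
\]
The two families commute, so this is a deformation to all orders.

\begin{proof}[Proof of Theorem \ref{class}(a)]
A family $\xi$ on $\Omega_0$ commutes with $t\d_t$. Hence conjugate families give equivalent deformations, by Theorem \ref{twist}(c).

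Conversely, let $\Phi$ be a Miura transformation which carries the bracket of $\Pi^{v'}$ to that of $\Pi^v$ modulo $\e^{r+1}$. Denote by $Y_i'$ and $Y_i$ the corresponding fields. The functional $\Phi(\int\sigma_i\,dx)-\int\sigma_i\,dx$ is a Casimir of $\Pi^v_1$, and its coefficient of $\e^k$ has degree $k\ge1$. Applying Lemma \ref{cas} to $\omega_1$ order by order, we see that its variational derivative vanishes. Therefore
\begin{equation}\label{inter}
\Phi\circ Y_i'=Y_i\circ\Phi\pmod{\e^{r+1}}.
\end{equation}
Put $C=\overline{\Phi c}=1+O(\e)$, $T=\overline{\Phi t}=t+O(\e)$, and $\Xi^a=\overline{\Phi\alpha^a}$ for the coordinates $\alpha^a$ of $\Omega_0$.

Apply \eqref{inter} with $i=2$ to $t$ and restrict to $\Sigma$. By \eqref{Yalpha} and Lemma \ref{slice},
\[
C^2T=t\,\d_tT\pmod{\e^r}.
\]
At $t=0$ this gives $T\equiv0$. Differentiating in $t$ then gives $C^2\equiv1$. Hence $C\equiv1$ modulo $\e^r$ at $t=0$.

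Now apply \eqref{inter} with $i=1$ to $\alpha^a$. At $t=0$ we obtain
\[
v(\Xi^a)\equiv\sum_{k\ge1}\e^kC^{k+1}\,v'^{(k),a}(\Xi)\equiv v'^a(\Xi)\pmod{\e^{r+1}}.
\]
Thus the formal diffeomorphism $\Xi|_{t=0}$ of $\Omega_0$ conjugates $v$ and $v'$ to order $r$.
\end{proof}

\begin{rmk}
Taking $r=1$, we see that the vector field $v^{(1)}$ is an invariant of $\Pi^v$. It consists of $N-3$ arbitrary functions of $N-3$ variables. Moreover, $\Pi[v_1,v_2]$ is not quasi-trivial if $v_1^{(1)}\ne0$. Indeed, a trivializing transformation would provide a common Casimir $\int\sigma_1\,dx+\e F+\dots$ of $\Pi_1$ and $\Pi_2$, with $F$ not necessarily polynomial. Then $\omega_1\delta F=0$ and $\omega_2\delta F=-Y_1^{(1)}$. By the proof of Lemma \ref{cas}, $\delta F$ depends only on $u$, so $\omega_2\delta F$ is linear in $u_x$. This contradicts \eqref{Yalpha}.
\end{rmk}

\section{Linear systems and obstructions}\label{seclin}
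\subsection{Reduction to a scalar equation}
Fix the system \eqref{sys} and write $L_{j\mu}=\ell_{j\mu}+h_{j\mu}$, where $\ell_{j\mu}$ is a vector field on $D$ and $h_{j\mu}$ is a function. In accordance with \eqref{size}, we name the coordinates on $\Omega$
\[
s_1,\dots,s_\nu,\qquad \eta_\mu,\qquad e_{j\mu},\qquad z_l,\qquad y,\qquad t,
\]
where $1\le\mu\le p$, $1\le j\le q$ and $1\le l\le q(p^2-1)$. The operators
\[
\Delta_j=\sum_\mu\frac{\d^2}{\d e_{j\mu}\,\d\eta_\mu},\qquad j=1,\dots,q,
\]
are $q$ independent linear functionals on the space of bilinear forms in $(e,\eta)$, which has dimension $p^2q$. Choose a basis $\gamma_l$ of their common kernel, with integer coefficients. Put
\begin{gather*}
\ell=\sum_{j,\mu}e_{j\mu}\ell_{j\mu},\qquad h=\sum_{j,\mu}e_{j\mu}h_{j\mu},\qquad \hat f=\sum_je_{j1}\eta_1f_j,\\
A=\sum_l\gamma_l\,\d_{z_l},\qquad B=\ell-hy\,\d_y.
\end{gather*}
The vector fields $A$, $B$ and $\d_t$ commute. For a function $\psi$ independent of $y$ we have
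\begin{equation}\label{comm}
[A,\psi\d_y]=(A\psi)\,\d_y,\qquad [B,\psi\d_y]=(\ell\psi+h\psi)\,\d_y.
\end{equation}
Consider the following equation for two functions $\psi,\chi$ independent of $y$:
\begin{equation}\label{scalar}
(\ell+h)\psi-A\chi=\hat f.
\end{equation}

\begin{lem}\label{enc}
If \eqref{sys} has a solution on $D$, then \eqref{scalar} has a solution of the form
\begin{equation}\label{special}
\psi=\sum_\mu\eta_\mu\psi_\mu(s),\qquad \chi=\sum_lz_l\chi_l(s).
\end{equation}
Conversely, let $D'\subset D$ be open. If \eqref{scalar} has a smooth solution near $D'\times\{0\}$, then \eqref{sys} has a solution on $D'$.
\end{lem}
\begin{proof}
Let $(\psi_\mu)$ solve \eqref{sys} and define $\psi$ by \eqref{special}. Then $(\ell+h)\psi-\hat f$ is bilinear in $(e,\eta)$, and $\Delta_j$ sends it to $\sum_\mu L_{j\mu}\psi_\mu-f_j=0$. So it equals $\sum_l\chi_l(s)\gamma_l=A\chi$ for suitable smooth $\chi_l$.

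Conversely, apply $\Delta_j$ to \eqref{scalar} and set all variables other than $s$ equal to zero. Since $\gamma_l$ is a quadratic form annihilated by $\Delta_j$, no multiple of $\gamma_l$ contributes, and the term $A\chi$ disappears. What remains is $\sum_\mu L_{j\mu}(\d\psi/\d\eta_\mu)=f_j$.
\end{proof}

\subsection{The extension problem}
\begin{proof}[Proof of Theorem \ref{ext}]
Let
\[
v_1=\e A+\e^2\d_t,\qquad v_2=\e B+\e^2\,t\hat f\,\d_y.
\]
Then $[v_1,v_2]=\e^4\hat f\d_y$. By Theorem \ref{twist}, $\Pi[v_1,v_2]$ is a deformation of order three. We define $\Pi^{L,f}$ as its truncation to order two. Clearly (ii) implies (i).

\emph{(iii) implies (ii).} Take $\psi,\chi$ as in \eqref{special}, and put
\[
\tilde v_1=v_1+\e^3\psi\,\d_y,\qquad \tilde v_2=v_2+\e^3\chi\,\d_y.
\]
By \eqref{comm} and \eqref{scalar}, the coefficient of $\e^4$ in $[\tilde v_1,\tilde v_2]$ is
\[
\big(A\chi-(\ell+h)\psi+\hat f\big)\d_y=0.
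\]
The coefficients of $\e^5$ and $\e^6$ vanish because $\psi$, $\chi$ and $\hat f$ do not depend on $y$ or $t$. Hence $\Pi[\tilde v_1,\tilde v_2]$ is a deformation to all orders. By Theorem \ref{twist}(a) it extends $\Pi^{L,f}$.

\emph{(i) implies (iii).} Let $\Pi$ be an arbitrary fourth order extension of $\Pi^{L,f}$. Fix $\lambda=1$ and put
\[
Y_i=\Pi_\lambda\,\delta\!\int\sigma_i\,dx=\sum_{k=1}^4\e^kY_i^{(k)},\qquad G=\int Y_1(\sigma_2)\,dx.
\]
The coefficients $Y_i^{(1)}$ and $Y_i^{(2)}$ coincide with those of the fields in Theorem \ref{twist}(b) for $\Pi[v_1,v_2]$. In particular $G=\e^3G_3+\e^4G_4$, where $G_k$ has degree $k+1$. By \eqref{jac},
\begin{equation}\label{main}
[Y_1,Y_2]=\Pi_\lambda\delta G\pmod{\e^5}.
\end{equation}
The coefficient of $\e^3$ on the left involves only $Y_i^{(1)}$ and $Y_i^{(2)}$, so it vanishes by Theorem \ref{twist}(b). Thus $\omega_\lambda\delta G_3=0$, and $\delta G_3=0$ by Lemma \ref{cas}. The coefficient of $\e^4$ in \eqref{main} now reads
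\begin{equation}\label{four}
[Y_1^{(1)},Y_2^{(3)}]+[Y_1^{(3)},Y_2^{(1)}]+[Y_1^{(2)},Y_2^{(2)}]=\omega_\lambda\delta G_4.
\end{equation}

Apply \eqref{four} to the coordinate $y$ and restrict to $\Sigma\cap\{y=0\}$. Since $y$ is one of the $\alpha^a$, the right-hand side is divisible by $w-\lambda$, which vanishes on $\Sigma$. Let $\psi$ and $\chi$ be the restrictions of $Y_1^{(3)}y$ and $Y_2^{(3)}y$ to $\Sigma\cap\{y=0\}$. By \eqref{Yalpha},
\[
Y_1^{(1)}y=0,\qquad Y_2^{(1)}y=-c^2hy.
\]
Using Lemma \ref{slice} for the fields $Y_i^{(1)}$ and $Y_i^{(2)}$, we find that the three terms on the left of \eqref{four} contribute respectively
\[
A\chi,\qquad -h\psi-\ell\psi,\qquad \hat f.
\]
So $\psi$ and $\chi$ satisfy \eqref{scalar}, and Lemma \ref{enc} gives a solution of \eqref{sys}.

The argument is local. If $\Pi$ is defined only near $o(s)$, it gives a solution of \eqref{sys} near $s$.
\end{proof}

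\subsection{The equivalence problem}
\begin{proof}[Proof of Theorem \ref{class}(b)]
Let $\Omega_0$ have the coordinates $s,\eta,e,z,y$, and take
\[
v=\e A+\e^2B,\qquad v'=v+\e^3\hat f\,\d_y.
\]
By Theorem \ref{twist}(a), $\Pi^v\equiv\Pi^{v'}$ modulo $\e^3$. By part (a) of the present theorem, we have to decide when $v$ and $v'$ are conjugate to order three.

Suppose that \eqref{sys} is solvable. Take $\psi,\chi$ as in \eqref{special} and let $\xi=-\e\psi\d_y+\e^2\chi\d_y$. Since $A\psi=0$, formula \eqref{comm} gives
\[
[\xi,v]=\e^3\big((\ell+h)\psi-A\chi\big)\d_y+O(\e^4)=\e^3\hat f\d_y+O(\e^4).
\]
Hence $\exp({\rm ad}\,\xi)v\equiv v'$ modulo $\e^4$.

Conversely, let $\Xi$ be a formal diffeomorphism with $v(\Xi^a)\equiv v'^a(\Xi)$ modulo $\e^4$. Write its $y$-component as $\Xi^y=y+\e y_1+\e^2y_2+\dots$. Then
\[
(\e A+\e^2B)\,\Xi^y\equiv-\e^2h(\Xi)\,\Xi^y+\e^3\hat f\pmod{\e^4}.
\]
At $y=0$ the coefficient of $\e^3$ is $Ay_2+\ell y_1=-hy_1+\hat f$. This is \eqref{scalar} with $\psi=y_1$ and $\chi=-y_2$, so \eqref{sys} is solvable by Lemma \ref{enc}. This argument and the proof of part (a) are both local, which gives the last assertion.
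\end{proof}

\appendix
\section{Appendix. Flat coordinates and Jordan form}\label{app}
We prove Proposition \ref{pencil}. Where $w\ne\lambda$, the functions $\zeta^a,\beta^a$, $0\le a\le N$, are coordinates on the base, since $w$ and the $\alpha^a$ can be recovered from them. We have $E_0\zeta^0=0$ and $E_0\zeta^b=2\kappa\alpha^b/(w-\lambda)^2$ for $b\ge1$. Direct differentiation gives, for all $0\le a,b\le N$,
\[
\d_{\beta^a}\zeta^b=\frac{\delta^b_a}{w-\lambda}+E_a\zeta^b,\qquad
Z_a\zeta^b=-\frac{\delta_a^b}{(w-\lambda)^2}-\frac{E_a\zeta^b}{w-\lambda}.
\]
Since $S_a+\lambda R_a=-(w-\lambda)^2Z_a-(w-\lambda)E_a$, it follows that
\[
R_a\zeta^b=0,\qquad R_a\beta^b=\delta_a^b,\qquad (S_a+\lambda R_a)\zeta^b=\delta_a^b,\qquad (S_a+\lambda R_a)\beta^b=0.
\]
So the only non zero brackets of the new coordinates are, up to skew-symmetry,
\[
\{\beta^a(x),\sigma_a(x')\}_\lambda=\{\zeta^a(x),(\rho_a+\lambda\sigma_a)(x')\}_\lambda=\delta'(x-x').
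\]
The Jacobi identity therefore holds where $w\ne\lambda$, and by continuity on $U$. The bracket is linear in $\lambda$ by \eqref{RS}.

Let $V_2-\lambda V_1$ be the square matrix whose columns are the fields $R_a,S_a$. Then
\[
g_2-\lambda g_1=\begin{pmatrix}0&V_2-\lambda V_1\\ (V_2-\lambda V_1)^T&0\end{pmatrix}.
\]
The columns of $V_1$ are $Z_a$ and $\d_{\beta^a}-wZ_a-E_a$, and they form a frame on the base. Hence $g_1$ is non degenerate, and the affinor is similar to the direct sum of two copies of $V_2V_1^{-1}$.

The operator $M=V_2V_1^{-1}-w$ sends the columns of $V_1$ to the values of $R_a$ and $S_a$ at $\lambda=w$, namely $\d_{\beta^a}$ and $-w\d_{\beta^a}$. Since $E_0=-2\kappa\sum_{a\ge1}\alpha^aZ_a$, this means that
\begin{gather*}
MZ_a=\d_{\beta^a}\quad(a\ge0),\qquad M\d_{\beta^a}=0\quad(a\ge1),\\
M\d_{\beta^0}=-2\kappa\sum_{a\ge1}\alpha^a\d_{\beta^a}.
\end{gather*}
On $U$ we have $\kappa\alpha^1\ne0$, so $M$, $M^2$ and $M^3$ have ranks $N+1$, $1$ and $0$. Thus $M$ is nilpotent, with one block of size three, $N-1$ blocks of size two and one block of size one. Finally, $g_2$ is non degenerate because $w\ne0$ on $U$. \qed

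\end{document}
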